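\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\large\bf Dual Supergravity in D=10, N=1 Superspace}
\bigskip
\centerline{\large\bf and All Rational Tree-Level Superstring Corrections}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the dual version of D=10, N=1 supergravity the anomaly compensating
corrections are described by a 3-form superfield $A_{abc}$, which is a
finite polynomial. We determine exactly which superstring corrections this
polynomial contains. The massless tree amplitudes of the dual theory are
shown to equal those of the heterotic string with all multiple zeta values
dropped. The equality holds to all orders in $\alpha'$ and for any number
of bosons and fermions of the gravity and gauge multiplets. It follows from
a uniqueness theorem for supersymmetric amplitudes with one massive
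multiplet and at most quartic growth in energy.
\end{abstract}

\bigskip
{\bf 1.\, INTRODUCTION}
\bigskip

The D=10, N=1 supergravity exists in a usual version (IA), with a 2-form
potential, and in a dual version (IB), with a 6-form potential
\cite{C,GN}. The Lorentz Chern--Simons term of the Green--Schwarz mechanism
\cite{GS} breaks supersymmetry in both. In the IA version supersymmetry was
restored in \cite{BBLPT} at the price of an infinite series in $\alpha'$.
Starting from remarks in \cite{AF}, Terentjev \cite{T} showed that in the
IB version the series is replaced by one polynomial superfield $A_{abc}$.
Saulina, Terentiev and Zyablyuk \cite{STZ1,STZ2} corrected its
coefficients, verified the equations it must satisfy, included gauge matter
and found the bosonic lagrangian.

The result of \cite{T} is that this polynomial incorporates some of the
superstring corrections. It does not say which ones beyond the first order.
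The dual theory was compared with the heterotic effective action at order
$\alpha'$ in \cite{CST}. A different construction, which goes back to
\cite{BdR} and was generalized in \cite{BLM}, produces corrections order by
order. In the NS--NS sector it has recently been matched with the string
through order $\alpha'^3$, apart from the $\zeta(3)$ term \cite{HS}.

More is known about amplitudes. The terms of a heterotic tree amplitude
that contain no multiple zeta values sum to a rational function, which we
call the {\it rational part}. It is a double copy of super-Yang--Mills
(SYM) theory with a bosonic factor \cite{ACJS}, and it is the amplitude of
the twisted heterotic string \cite{HSY,M2}. The corresponding double copy
at $\alpha'\to\infty$ was identified in \cite{JN} with D=10 conformal
supergravity \cite{dR}, on the grounds that the curvature-squared invariant
is unique. Four-dimensional lagrangians, including mass-deformed ones, were
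compared with the double copy in \cite{JMT}. The couplings of one massive
state of the twisted string to gauge multiplets were given in \cite{GJJS}.
To our knowledge, no ten-dimensional supergravity has been proved to
reproduce the whole rational part.

We prove that the dual supergravity reproduces it, to all orders in
$\alpha'$ and for all massless external states. We do not compute the
amplitudes one by one. Sections 2 and 3 show that both sets of amplitudes
have four general properties, one of which is a bound on their growth.
Sections 4 and 5 show that these properties and the three-point amplitudes
determine everything. Such a bound was used in \cite{GJJS} to argue against
higher vertices with one massive state. Here it is derived on both sides
and turned into a uniqueness proof.

\bigskip
{\bf 2.\, TREE AMPLITUDES OF DUAL SUPERGRAVITY}
\bigskip

{\it Field Equations}
\bigskip

Let $W=(e_m^a,\psi_m,C_{m_1\ldots m_6})$ denote the vielbein, gravitino and
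6-form. The other fields are the dilaton $\phi$, the dilatino $\chi=D\phi$
and the gauge multiplet $({\cal A}_m,\lambda)$. Momenta, lagrangians and
$\Box$ refer to the signature $(-+\cdots+)$, opposite to that of
\cite{STZ2}. The parameter $\gamma$ of \cite{T} equals $-2k_g$ of
\cite{STZ1}. We take the following published results as given
\cite{BBLPT,T,STZ1,STZ2}.

(a) The field equations consist of two constraints on $W$ (on the scalar
curvature and on the $\Gamma$-trace of the gravitino curvature), the SYM
equations in the background $W$, and the consequences of
$$
D_\alpha\chi_\beta=-\tfrac12\hat D_{\alpha\beta}\phi+
\left(-\tfrac1{36}\phi T_{abc}+A_{abc}\right)\Gamma^{abc}_{\alpha\beta}.
\eqno(2.1)
$$
Here $T_{abc}$ is the dual of the supercovariant field strength of $C$.
The polynomial $A_{abc}$, eqs.\ (32)--(34) of \cite{STZ2}, does not contain
$\phi$ or $\chi$. Its linear part is $-\frac{\gamma}{36}\Box T_{abc}$. The
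equations are linear in $\phi$ and $\chi$.

(b) The system is consistent exactly in $\gamma$: its integrability
conditions hold, and it is covariant under diffeomorphisms, gauge
transformations and local supersymmetry.

(c) The equations are homogeneous in the following weights, with $\gamma$
of weight zero:
$$
[e]=[C]=0,\quad[\psi]=\tfrac12,\quad[\partial]=[{\cal A}]=1,\quad
[\lambda]=\tfrac32,\quad[\phi]=2,\quad[\chi]=\tfrac52 .
\eqno(2.2)
$$

(d) The bosonic equations follow from
$$
{\cal L}=\phi\left(R+\tfrac1{12}T_{abc}^2\right)-\tfrac14F_{ab}^2
+\tfrac\gamma2\left(R_{abcd}^2-2R_{ab}^2+\tfrac16T^{abc}\Box T_{abc}\right)
+\ldots
\eqno(2.3)
$$
The omitted terms contain $C$ and are at least cubic in the fields. The
gauge coupling is absorbed in the structure constants.

These results hold for any gauge algebra with an invariant metric. Besides
the algebra ${\mathfrak g}$ of interest we include an unlimited number of
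abelian multiplets, which we call {\it flavours}. They are only a tool:
tree amplitudes without flavoured legs do not depend on them.

\bigskip
{\it States and Amplitudes}
\bigskip

For a complex null momentum $p\ne0$ put $\hat p=p_a\Gamma^a$ and
$$
E_p=p^\perp/p,\qquad V_p=E_p\oplus\ker\hat p .
$$
The 16-dimensional space $V_p$ consists of vector polarizations $\epsilon$
and chiral spinors $u$. The supercharge with constant parameter $\eta$ acts
on it by
$$
Q(\eta)\epsilon\propto\hat p\hat\epsilon\eta,\qquad
Q(\eta)u\propto\eta\Gamma^au,\qquad Q(\eta)^2\propto\eta\hat p\eta .
\eqno(2.4)
$$
A massless state is an element of $V_p$ together with a {\it left label},
on which $Q$ does not act. The left label is a vector
$\tilde\epsilon\in E_p$ for the gravity multiplet, and an element of
${\mathfrak g}$ or a flavour for a gauge multiplet. If
$p_1\cdot p_2\neq0$, the sixteen operators $Q_1+Q_2$ generate a
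nondegenerate Clifford algebra. Hence the 256-dimensional space
$V_{p_1}\otimes V_{p_2}$ is an irreducible module.

An $n$-point amplitude $M_n$ is a multilinear function of $n$ states. It is
defined on the manifold ${\cal P}_n$ of nonzero complex null momenta that
sum to zero and are not all parallel. Let $n_g$ be the number of gauge
legs. A {\it channel} is a partition of the legs into sets $I$ and
$J\ni n$, each with at least two elements. Put
$$
P_I=\sum_{i\in I}p_i,\qquad\sigma_I=\gamma P_I^2 .
$$
The {\it degree} of a function is its power of $t$ under $p\to tp$,
$u\to t^{1/2}u$, with the polarization vectors fixed. We shall establish
four properties.

\begin{itemize}
\item[P1.] $M_n$ is rational, Lorentz invariant and symmetric in its first
$n-1$ legs. It obeys the supersymmetry Ward identities and vanishes if some
flavour occurs an odd number of times. Its only poles on ${\cal P}_n$ are
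simple poles at $\sigma_I=0$ and $\sigma_I=1$.

\item[P2.] The coefficient of $1/P_I^2$ at $\sigma_I=0$ is the product of
the two lower amplitudes, summed over massless states.

\item[P3.] The residue at $\sigma_I=1$ has the form $\rho(I|J)=b_Ja_I$.
Here $a_I$ maps the states of the legs $I$ to a 256-dimensional space $X_P$,
with $P=P_I$, and $b_J$ maps $X_P$ to functions of the states of the legs
$J$. Each map depends only on its own legs and vanishes if some flavour
occurs among them an odd number of times.

\item[P4.] At generic momenta $M_n=O(t^{4-n_g})$ as $t\to\infty$.
\end{itemize}

Residues are taken at generic points of the polar hypersurface, where no
other pole is present.

\bigskip
{\it Solution of the Field Equations}
\bigskip

Expand about flat space with $\phi=\phi_0+\varphi$. The physical value is
$\phi_0=1$, but we keep $\phi_0$ as a variable. At the linear level (2.1)
contains $W$ only through $(\phi_0+\gamma\Box)T_{abc}$. All the dynamical
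equations of the gravity multiplet are derived from (2.1). Therefore the
linearized system is
$$
{\cal C}(W)=0,\qquad
{\cal E}\big((\phi_0+\gamma\Box)W,\varphi,\chi\big)=0 ,
\eqno(2.5)
$$
where ${\cal C}$ and ${\cal E}$ are the linearized constraints and dynamical
equations of the two-derivative theory with $\phi_0=1$. To reach this form
one may have to add derivatives of the constraints to the other equations,
which changes neither the solutions nor the weights. As a check, (2.3)
gives $\frac14h\Box(\phi_0+\gamma\Box)h$ for a transverse traceless metric
perturbation and $\frac1{12}T(\phi_0+\gamma\Box)T$ for the 6-form.

By (2.5) the massless waves are $(W^0,\phi_0\varphi^0,\phi_0\chi^0)$, where
$(W^0,\varphi^0,\chi^0)$ is a wave of the two-derivative theory.

We define the amplitudes directly from the field equations \cite{RS}, so
the fermionic part of the lagrangian is not needed. Take $n-1$ incoming
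massless waves and look for a solution that is multilinear in them, with one
term proportional to $e^{iP_Ix}$ for each subset $I$. Its coefficient obeys
$$
{\cal C}(W_I)=j_I,\qquad{\cal E}(\mu_IW_I,\varphi_I,\chi_I)=j_I',\qquad
\mu_I=\phi_0-\gamma P_I^2 .
$$
The sources are polynomial in the momenta, in $\phi_0$ and in the
coefficients of proper subsets of $I$. By (b) these equations are solvable.
After multiplying the first one by $\mu_I$ they become the equations of the
two-derivative theory. In a Feynman-type gauge we thus get
$$
(\mu_IW_I,\varphi_I,\chi_I)=\frac{N(P_I)}{P_I^2}\,(\mu_Ij_I,\,j'_I),
\eqno(2.6)
$$
with a polynomial matrix $N$ that is homogeneous in the weights. The gauge
multiplet has its ordinary propagator.

For $I=\{1,\ldots,n-1\}$ the residue of (2.6) at $P_I^2=0$ is a massless
wave, and the same is true for the gauge multiplet. This outgoing wave,
paired with a state of the $n$-th leg, is $M_n$.

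Put $\phi_0=1$. Formula (2.6) gives the rationality and the poles stated in
P1. The symmetries of the field equations give the rest of P1 in the usual
way. In particular, reversing the sign of one abelian multiplet is a
symmetry.

The residue of a coefficient at its own pole solves the linearized
equations. The residue of $M_n$ in the channel $I$ is obtained by using this
solution as a single incoming wave in place of the legs $I$. Pure gauge
waves do not contribute. At $\sigma_I=0$ this is P2.

At $\sigma_I=1$ only $W_I$ has a pole, and its residue obeys
${\cal C}(W)=0$. Let $X_P$ be the space of such waves modulo gauge
transformations. As $P^2\neq0$, we may take all the fields transverse. The
constraints then remove the trace of the metric and the $\Gamma$-trace of
the gravitino. This leaves
$$
\dim X_P=(45-1)+84+(144-16)=256 .
$$
These waves are even under all flavour reflections, so P3 follows.

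For P4, scale $\phi_0\to t^2\phi_0$ together with the momenta and spinors.
An incoming gravity wave then scales with its weight (2.2), and an incoming
gauge wave with its weight minus one. The outgoing residue has two extra
powers of $t$ from the factor $P_I^2$. It has two more from $\mu_I$ (or from
the $\phi_0$ in $\varphi,\chi$) if it is a gravity wave, and one more from
(2.2) if it is a gauge wave. Hence
$$
M_n(tp,t^{1/2}u;\phi_0)=t^{4-n_g}M_n(p,u;\phi_0/t^2).
\eqno(2.7)
$$
By (2.6) the only denominators are $P_I^2$ and $\phi_0-\gamma P_I^2$ in the
channels $I$. So $M_n$ is regular at $\phi_0=0$ for generic momenta, and
(2.7) proves P4.

\bigskip
{\bf 3.\, RATIONAL PART OF HETEROTIC AMPLITUDES}
\bigskip

{\it Definition and Growth}
\bigskip

Set $\alpha'=4\gamma$. The heterotic sphere amplitude is built from the
Koba--Nielsen factor
${\cal K}=\prod_{i<j}z_{ij}^{2\gamma p_i\cdot p_j}$ and two rational
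top forms on the moduli space ${\cal M}_{0,n}$.

The form $\omega_B$ is the chiral correlator of the operators
$\tilde\epsilon\cdot\partial X\,e^{ipX}$ and $J^ae^{ipX}$, divided by
${\cal K}$. It makes sense for any current algebra, and each flavour is one
free abelian current. It is a combination of fixed rational forms whose
coefficients are polynomials in the momenta of degree at most $n-n_g$.

The supersymmetric form is
$\omega_S=\sum_\beta n_\beta\,{\rm PT}(\beta)$, where ${\rm PT}$ are the
Parke--Taylor forms and the $n_\beta$ are polynomial and independent of
$\alpha'$ \cite{MSS}. Its integrals with ${\cal K}$ over the real chambers
give the open superstring amplitudes $A^{\rm open}$ of slope $\gamma$. The
SYM amplitudes are $A^{\rm SYM}(\tau)=\sum_\beta m(\tau|\beta)n_\beta$,
where $m$ are the biadjoint scalar amplitudes.

Modulo total derivatives, $\omega_B$ can be expanded in a basis of $(n-3)!$
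Parke--Taylor forms with rational coefficients \cite{Ao}:
$$
{\cal K}\omega_B\simeq\sum_\tau c_\tau\,{\cal K}\,{\rm PT}(\tau).
\eqno(3.1)
$$
The string amplitude is then \cite{ACJS,SV}
$$
M^{\rm het}_n=\kappa^{n-2}\sum_\tau c_\tau\,{\rm sv}A^{\rm open}(\tau),
\qquad{\rm sv}A^{\rm open}=A^{\rm SYM}+O(\zeta(3)\alpha'^3).
\eqno(3.2)
$$
Here $\kappa$ is a coupling and sv is the single-valued map. Every
correction to $A^{\rm SYM}$ in (3.2) carries $\alpha'^w$ and a multiple zeta
value of weight $w\ge3$. The rational part is defined by
$$
M^{\rm rat}_n=\kappa^{n-2}\sum_\tau c_\tau A^{\rm SYM}(\tau).
\eqno(3.3)
$$
A gauge theory lagrangian for the $c_\tau$ was proposed in \cite{ACJS}. We
do not use it.

Clearly (3.3) is rational and has the symmetries listed in P1. To prove P4,
apply the reduction (3.1) to a fixed rational form $\omega$ and let
$p\to tp$. For generic momenta $\log{\cal K}$ has $(n-3)!$ nondegenerate
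critical points $z^{(a)}$, and the matrix ${\rm PT}(\tau)(z^{(a)})$ is
invertible \cite{CHY}. Integrate over the steepest descent cycle through
$z^{(a)}$ and divide by the common Gaussian factor:
$$
\omega(z^{(a)})+O(t^{-2})=
\sum_\tau c_\tau\left[{\rm PT}(\tau)(z^{(a)})+O(t^{-2})\right].
$$
So the coefficients of a fixed form stay bounded (cf.\ \cite{M2}). For
$\omega_B$ this gives $c_\tau=O(t^{n-n_g})$. Since $A^{\rm SYM}$ has degree
$4-n$, P4 follows.

\bigskip
{\it Poles and Residues}
\bigskip

The spectrum of the twisted string is known \cite{HSY,GJJS}. We derive its
factorization in the form needed here. The intersection numbers of
Parke--Taylor forms are the biadjoint amplitudes \cite{M2}. Thus, up to a
constant factor, (3.3) is the intersection number
$\langle\omega_B,\omega_S\rangle$. The twisted period relations
\cite{CM,M1} give
$$
\langle\omega_B,\omega_S\rangle=\Psi^T{\sf m}^{-1}\Phi,\qquad
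\Phi_\beta=\int_\beta{\cal K}\omega_B,\qquad
\Psi_{\beta'}=\int_{\beta'}{\cal K}^{-1}\omega_S .
\eqno(3.4)
$$
Here $\beta$ and $\beta'$ run over bases of chambers and ${\sf m}$ is their
intersection matrix. The $\Phi$ are open bosonic string amplitudes of slope
$\gamma$, and the $\Psi$ are open superstring amplitudes of slope $-\gamma$.

Fix a channel and relabel the legs so that $1\in I$ and $n-1,n\in J$. Use
the chambers $(1,\ldots,n-1,n)$ for $\Phi$ and $(1,\ldots,n,n-1)$ for
$\Psi$. Then ${\sf m}^{-1}$ is the Kawai--Lewellen--Tye kernel \cite{M1}.
It is a product of sines and has no poles. So (3.4) can have poles only
where some $\sigma_I$ is an integer $k$.

The poles of $\Phi$, $\Psi$ and ${\sf m}$ at $\sigma_I=k$ are simple. They
come from the faces of the chambers on the boundary divisor
${\cal M}_{0,|I|+1}\times{\cal M}_{0,|J|+1}$. Let the matrices $U_+$ and
$U_-$ expand these faces, for the two sets of chambers, in bases of twisted
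cycles on the divisor. Both have full row rank, because the faces include
such bases. The three residues are
$$
U_+^T\Phi',\qquad U_-^T\Psi',\qquad U_+^T{\sf m}'U_- ,
\eqno(3.5)
$$
up to constants that do not depend on $k$. Here $\Phi'$ and $\Psi'$ are the
periods of the residue forms, and ${\sf m}'={\sf m}_I\otimes{\sf m}_J$ is the
invertible intersection matrix on the divisor. The last expression in (3.5)
follows from the formula for ${\sf m}$ as a sum over common faces
\cite{KY,M1}, in which a face on this divisor carries the factor
$1/(e^{2\pi i\sigma_I}-1)$.

Put $y={\sf m}^{-1}\Phi$, and choose $y_0$, regular at the pole, with
${\sf m}'U_-y_0=\Phi'$. By (3.5) the vector $\Phi-{\sf m}y_0$ is regular.
Hence $y=y_0+{\sf m}^{-1}(\Phi-{\sf m}y_0)$ is regular too. The residue of
the equation $\Phi={\sf m}y$ now gives $U_-y={\sf m}'^{-1}\Phi'$ at the pole.
Therefore (3.4) has at most a simple pole, and
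$$
\mathop{\rm Res}_{\sigma_I=k}\langle\omega_B,\omega_S\rangle
=\Psi'^T({\sf m}_I^{-1}\otimes{\sf m}_J^{-1})\,\Phi' .
\eqno(3.6)
$$
A constant in (3.6) could depend on $|I|$ and $|J|$, but not on $k$. For
Parke--Taylor forms and $k=0$, eq.\ (3.6) is the factorization of biadjoint
amplitudes, which fixes the constant to be one.

It remains to use the factorization of open strings. The bosonic string has
no state below the tachyon, so $\Phi'=0$ for $k>1$. The superstring of slope
$-\gamma$ has no poles at $k<0$. Only $k=0$ and $k=1$ survive, which
completes P1.

At $k=0$, $\Phi'$ factorizes on the left labels and $\Psi'$ on $V_P$. This
is P2. At $k=1$, $\Phi'=\Phi_I\otimes\Phi_J$ comes from the single operator
$e^{iPX}$, which carries no flavour. At the same point
$\Psi'=\sum_x\Psi_{I,x}\otimes\Psi_{J,x}$, where $x$ runs over the
$44+84+128$ states of the first massive level of the superstring. So (3.6)
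is
$$
\sum_{x=1}^{256}\big(\Psi_{I,x}^T{\sf m}_I^{-1}\Phi_I\big)
\big(\Psi_{J,x}^T{\sf m}_J^{-1}\Phi_J\big),
$$
and this is P3.

\bigskip
{\bf 4.\, SOLUTION OF SUPERSYMMETRY WARD IDENTITIES}
\bigskip

A {\it contact term} is a rational multilinear function of $n\ge4$ massless
states that obeys the Ward identities and has no poles on ${\cal P}_n$.
Under scaling it is a finite sum of homogeneous contact terms. We show that
their degrees cannot be small. The use of supersymmetry to fix the states of
some legs comes from \cite{ACK,EFK}. The use of complex shifts together with
dimensional analysis comes from \cite{BCFW,CEK}.

Fix a generic point of ${\cal P}_n$. Let $E_{12}$ be the nondegenerate
8-dimensional space orthogonal to $p_1$ and $p_2$. It represents both
$E_{p_1}$ and $E_{p_2}$. Define $E_{34}$ in the same way. For null vectors
$q\in E_{12}$ and $q'\in E_{34}$ with $q\cdot q'\ne0$, put
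$$
v=q\otimes q\otimes q'\otimes q'\ \in\
V_{p_1}\otimes V_{p_2}\otimes V_{p_3}\otimes V_{p_4}.
\eqno(4.1)
$$

\medskip
{\bf Lemma 1.} {\it Fix all left labels, and let $F$ obey the Ward
identities. If $F$ vanishes whenever the first four legs are in the state
$v$, then it vanishes on all states with these left labels.}

\medskip
{\it Proof.} Let $Z$ be the space of states of the first four legs on which
$F$ vanishes for all states of the other legs. By the Ward identities $Z$ is
invariant under $Q_{12}+Q_{34}$, where $Q_{12}=Q_1+Q_2$ and
$Q_{34}=Q_3+Q_4$. Write $v=v_{12}\otimes v_{34}$.

Since $q\cdot q'\neq0$, the space of parameters $\eta$ is
$\ker\hat q\oplus\ker\hat q'$. By (2.4), $Q_{12}(\eta)v_{12}=0$ for
$\eta\in\ker\hat q$. The module $V_{p_1}\otimes V_{p_2}$ is irreducible, so
it is generated from $v_{12}$ by the $Q_{12}(\eta)$ with
$\eta\in\ker\hat q'$. For these $\eta$ we have $Q_{34}(\eta)v_{34}=0$. Hence
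$Z$ contains $V_{p_1}\otimes V_{p_2}\otimes v_{34}$.

If $Z$ contains $V_{p_1}\otimes V_{p_2}\otimes x$, it also contains
$V_{p_1}\otimes V_{p_2}\otimes Q_{34}(\eta)x$ for every $\eta$. As
$V_{p_3}\otimes V_{p_4}$ is irreducible, $Z$ is the whole space.
\hfill$\square$

\medskip
{\bf Lemma 2.} {\it A homogeneous contact term $F$ of degree $d\le4$
vanishes, unless $n=n_g=d=4$.}

\medskip
The exception is real: it is the invariant $t_8F^4$.

\medskip
{\it Proof.} We first derive an estimate, and then apply it in three cases.

Suppose that $q$ is orthogonal to the left polarizations of legs 1 and 2,
and $q'$ to those of legs 3 and 4. Gauge legs impose no condition. Put the
first four legs in the state $v$.

For each leg $j\ge5$ choose a state whose wave function remains valid on a
whole null 2-plane $\Pi_j={\rm span}(p_j,r_j)$. Such states span $V_{p_j}$
for any given left label:
\begin{itemize}
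\item For a gluon, take $\epsilon_j$ null and $r_j=\epsilon_j$.
\item For a boson of the gravity multiplet, take a null $r_j$ orthogonal to
$p_j$, $\epsilon_j$ and $\tilde\epsilon_j$.
\item For a fermion, take a null $r_j$ orthogonal to $p_j$ (and to
$\tilde\epsilon_j$, if present), and $u_j=\hat p_j\hat r_j\eta$. Two choices
$r,r'$ with $r\cdot r'\ne0$ suffice, because
$\hat p(\hat r\hat r'+\hat r'\hat r)=2(r\cdot r')\hat p$ and the image of
$\hat p$ is $\ker\hat p$.
\end{itemize}

Keep all wave functions fixed, and let $f(z)$ be the value of $F$ at the
momenta
$$
p_1+zq,\quad p_2-zq,\quad p_3+zq',\quad p_4-zq',\quad p_5,\ldots,p_n .
$$
This line lies in ${\cal P}_n$, so $f$ is entire. Put $w=1/z$, and let $\nu$
be the number of fermions. Homogeneity gives $f(z)=z^{d-\nu/2}F(k)$, with
the same wave functions and
$$
k=(q+wp_1,\ -q+wp_2,\ q'+wp_3,\ -q'+wp_4,\ wp_5,\ldots,wp_n).
\eqno(4.2)
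$$

Consider all null momenta with zero sum such that $k_1,\ldots,k_4$ are near
$q,-q,q',-q'$ and $k_j\in\Pi_j$ is near zero for $j\geq5$. Since
$q^\perp+q'^\perp={\mathbb C}^{10}$, they form a smooth manifold, on which
the $k_j\in\Pi_j$ can be used as some of the coordinates. Give the first
four legs any holomorphic wave functions. Then $F$ is holomorphic outside
the sets $k_j=0$. These sets have codimension two, so $F$ extends across
them by Hartogs' theorem. If leg $j\geq5$ is a gluon, $F$ vanishes where
$k_j$ is parallel to $\epsilon_j$, and therefore also at $k_j=0$.

On the curve (4.2) the polarization $q$ of leg 1 is gauge equivalent to
$-wp_1$, and $p_1$ is an admissible polarization for all $w$, including
$w=0$. The same holds for legs 2, 3 and 4. Thus $v$ supplies a factor $w^4$.
The left polarizations of these legs are constant and admissible at $w=0$.
If $\tilde\epsilon_1=q$, it supplies one more factor $w$. We obtain
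$$
f(z)=O\big(z^{\,d-4-l-g-\nu/2}\big),\qquad z\to\infty .
\eqno(4.3)
$$
Here $l=1$ if $\tilde\epsilon_1=q$, and $g=1$ if some leg $j\ge5$ is a
gluon; otherwise they are zero. If the exponent is negative, $f$ vanishes
identically. If this is so for all the chosen states of the legs $j\geq5$,
Lemma 1 shows that $F$ vanishes for the given left labels.

A suitable $q'$ exists for generic $q$ and generic left labels of legs 3 and
4. Indeed, the subspace of $E_{34}$ orthogonal to those labels is
nondegenerate, has dimension at least six and is spanned by null vectors.
Its orthogonal complement in ${\mathbb C}^{10}$ has dimension at most four,
so it cannot contain the null cone of $E_{12}$. By continuity it is enough
to treat such generic data.

{\it All legs are gauge multiplets.} If $n\ge5$, leg 5 is a gluon or a
fermion, so $g+\nu/2>0$ and the exponent in (4.3) is negative. If $n=4$, it
is negative for $d<4$.

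{\it Both kinds of legs are present.} Let leg 1 be a gravity leg and leg 2 a
gauge leg. For null $\tilde\epsilon_1$ take $q=\tilde\epsilon_1$, so that
$l=1$. Null vectors span $E_{12}$, and hence $F=0$.

{\it All legs are gravity multiplets.} The same choice shows that $F$
vanishes if $\tilde\epsilon_1$ is null and
$\tilde\epsilon_1\cdot\tilde\epsilon_2=0$ in $E_{12}$. Write the dependence
of $F$ on these two labels as $(L\tilde\epsilon_1)\cdot\tilde\epsilon_2$.
Every null vector is an eigenvector of $L$. The null cone is irreducible and
spans $E_{12}$, so $L$ is a multiple of the identity. Thus $F$, as a linear
function on $E_{p_1}$, is proportional to the product with
$\tilde\epsilon_2$ in $E_{12}$. Exchanging legs 2 and 3 shows that it is
also proportional to the product with $\tilde\epsilon_3$ in $E_{13}$. These
two linear functions are generically independent, so $F=0$.
\hfill$\square$

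\bigskip
{\bf 5.\, COMPARISON OF THE TWO THEORIES}
\bigskip

{\it Three Legs}
\bigskip

At a generic point of ${\cal P}_3$ the momenta span a null 2-plane. The
product of the three spaces $V_{p_i}$ is the irreducible module of a
Clifford algebra with 24 generators. The total supercharges anticommute.
They span a space of dimension $16-4=12$, because the common kernel of the
$\hat p_i$ is 4-dimensional. A maximal isotropic space of generators
annihilates exactly one line in the dual module. So for fixed left labels
any supersymmetric $M_3$ is a multiple of $A^{\rm SYM}(1,2,3)$.

This multiple can be read off by taking $\epsilon_i=\tilde\epsilon_i$ null
on the gravity legs and gluons on the gauge legs. It is therefore enough to
compare amplitudes of gravitons and gluons. The term $R_{ab}^2$ does not
contribute to them, since the linearized Ricci tensor of each graviton
vanishes. By (2.3) they are those of
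$$
R-\tfrac14F_{ab}^2+\tfrac{\alpha'}8R_{abcd}^2,\qquad\alpha'=4\gamma .
\eqno(5.1)
$$
These are the three-point amplitudes of the heterotic string \cite{MT}, once
the gravitational and gauge couplings are matched. They contain no zeta
values. Hence $M_3=M_3^{\rm rat}$ for all states.

\bigskip
{\it Any Number of Legs}
\bigskip

{\bf Lemma 3.} {\it Two sets of amplitudes that have the properties
P1--P4 and the above three-point amplitudes are equal.}

\medskip
{\it Proof.} Call two legs a {\it probe} if they have the same flavour and
no other leg has it. We first express every massive residue through
amplitudes with probes.

Take the four-point amplitude of two probes $\pi$ and $\pi'$. By the flavour
selection rule it has poles only in the channel $\pi|\pi'$. Its massless
residue is not zero, because of graviton exchange. Put $K=\rho(\pi|\pi')$.
If $K$ were zero, $\sigma_\pi M_4$ would be a nonzero contact term of degree
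at most 2, contrary to Lemma 2. By the Ward identities $K$ intertwines two
irreducible 256-dimensional modules, so it is invertible at generic points.
Since $K=b_{\pi'}a_\pi$ and $\dim X_P=256$, both $a_\pi$ and $b_{\pi'}$ are
invertible. Thus in each theory
$$
\rho(I|J)=\rho(\pi|J)\,K^{-1}\,\rho(I|\pi').
\eqno(5.2)
$$
Here $\pi$ and $\pi'$ have new flavours and generic momenta with sums $P_I$
and $-P_I$.

Let $\Delta_n$ be the difference of the two $n$-point amplitudes. We use
induction on $n$, starting from $\Delta_3=0$. By P2 and the induction
hypothesis $\Delta_n$ has no massless poles.

Let $n=4$. If there is a probe, only its channel can have a massive pole.
Then $(1-\sigma_\pi)\Delta_4$ is a contact term of degree at most $6-n_g$,
with $n_g\geq2$. It vanishes by Lemma 2. So the two theories have the same
$K$, and by (5.2) all their four-point massive residues agree. For any left
labels $\Delta_4$ is now a contact term of degree at most $4-n_g$, and it
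vanishes too.

Let $n\ge5$. If both $I$ and $J$ have at least three legs, all amplitudes on
the right of (5.2) have fewer than $n$ legs. So $\Delta_n$ has no pole in
this channel. Poles can remain only in channels where one side is a pair.

We show by descending induction on $k$ that $\Delta_n$ vanishes whenever it
has at least $k$ probes. For $k>n/2$ there is nothing to prove. Assume the
statement for $k+1$, and mark $k$ probes $\pi_1,\ldots,\pi_k$ in $\Delta_n$.
A pair of legs that is not one of these probes is of one of two types.
\begin{itemize}
\item It contains a leg of a marked probe. Then some flavour occurs in it
once, and the residue vanishes in both theories by P3.
\item It contains no leg of a marked probe. Then (5.2) expresses the residue
through four-point amplitudes and one $n$-point amplitude in which this pair
is replaced by a new probe. The latter has at least $k+1$ probes, so the
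residue is the same in both theories.
\end{itemize}
Consequently
$$
F=\Delta_n\prod_{i=1}^k(1-\sigma_{\pi_i})
$$
is a contact term. By P4 its degree is at most $4-n_g+2k$. This does not
exceed 4, because the probes alone give $n_g\ge2k$. Lemma 2 gives $F=0$.
The case $k=0$ is the statement $\Delta_n=0$.
\hfill$\square$

\medskip
Sections 2 and 3 and Lemma 3 together prove the following.

\medskip
{\bf Theorem.} {\it Let $\gamma=\alpha'/4$, and let the gravitational and
gauge couplings be matched. For every $n\ge3$ and all massless states of the
gravity and gauge multiplets, the tree amplitude of the dual supergravity
is}
$$
M_n=M_n^{\rm rat}=\kappa^{n-2}\sum_\tau c_\tau A^{\rm SYM}(\tau).
\eqno(5.3)
$$

\bigskip
{\it An Example}
\bigskip

The amplitude of two probes, $12\to34$, can be found directly on both sides.
Matter does not enter the constraints, so $j_{12}=0$ in (2.6). The second
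probe couples only to $W$. Hence $M_4$ is the two-derivative amplitude
divided by $1-\sigma_{12}$.

In the string put $(z_1,z_2,z_3,z_4)=(0,x,1,\infty)$. Then
$\omega_B=dx/x^2$ and ${\cal K}=x^{\sigma_{12}}(1-x)^{\sigma_{23}}$. The
identity
$$
d\left({\cal K}\,\frac{1-x}{x}\right)=
{\cal K}\left(\frac{\sigma_{12}-1}{x^2}+\frac{\sigma_{13}}{x}\right)dx
$$
gives
$$
M_4^{\rm rat}\propto\frac{\sigma_{13}}{1-\sigma_{12}}\,
A^{\rm SYM}(1,2,4,3).
$$
This is again the lowest order amplitude divided by $1-\sigma_{12}$. Note
that the relation $\alpha'=4\gamma$ was fixed in (5.1) by the three-graviton
vertex alone. The agreement of the poles is an independent check.

\bigskip
{\bf 6.\, CONCLUSION AND MAIN RESULTS}
\bigskip

The main result is eq.\ (5.3). The polynomial $A_{abc}$ of
\cite{T,STZ1,STZ2} contains every tree-level correction to the massless
heterotic amplitudes that is free of multiple zeta values, and it contains
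no other corrections. This has three consequences.

1) By (3.2), each term of the string amplitude that the dual theory misses
carries $\alpha'^w$ and a multiple zeta value of weight $w\ge3$. The first
of them is the $\zeta(3)\alpha'^3$ term. The whole infinite series of
rational corrections is generated by field equations with at most four
derivatives, whose bosonic lagrangian is (2.3).

2) The IA and IB versions solve the same superspace equations, and the
relation between $H_{abc}$ and $T_{abc}$ can be inverted as a series in
$\gamma$ \cite{T,STZ1}. So (5.3), expanded in $\gamma$, also gives the
amplitudes of the usual anomaly free supergravity of \cite{BBLPT}.

3) The dual supergravity is a field theory for the twisted heterotic string,
in the sense that their massless tree amplitudes coincide. The ghost
multiplet noted in \cite{STZ1} lies at $P^2=4/\alpha'$. It is the product of
the bosonic tachyon with the first massive level of the superstring.

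The theorem concerns tree amplitudes in flat space, and it relies on the
published solution of the Bianchi identities, items (a)--(d) of Section 2.
We have not constructed a field redefinition that relates (2.3) to a given
form of the heterotic effective action. The terms with multiple zeta values
and the string loop corrections, including the modification of the 7-form
Bianchi identity, lie outside this theory.

\end{document}
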